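\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Flat autoconvolutions on simplices]{Flat autoconvolutions on simplices, with applications to generalized Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $f$ is a probability density on a convex body $K$, then the supremum of $f*f$ is at least $1/\vol(2K)$. On an interval this bound is known to be too small by a factor between $1.28$ and $1.504$. We prove that on the $d$-dimensional simplex the corresponding factor tends to $1$ faster than any power of $1/d$, for convolution powers of every order, while on the cube it grows exponentially. It follows that generalized Sidon sets in a high-dimensional simplex asymptotically attain the counting bound. We also show that the set $X$ of lattice points in a large simplex contains a $B_2[2]$ set of size $e^{cd}\sqrt{|X|}$, although its Sidon subsets have size at most $(1+o(1))\sqrt{|X|}$.
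\end{abstract}

\maketitle

\section{Introduction}

How close to uniform can the sum of independent, identically distributed random points be? Let $f$ be a probability density function (a \emph{pdf}) supported on a convex body $K\subset\RR^d$, and let $h\ge2$. The $h$-fold autoconvolution $f^{*h}$ is a pdf on $hK$, so its supremum is at least $1/\vol(hK)$. The loss in this trivial bound is measured by the affine invariant
\[
S_h(K):=\vol(hK)\,\inf_f\|f^{*h}\|_\infty\ge1 .
\]
Taking $f$ constant gives $S_h(K)\le h^d$.

In dimension one there is a definite loss. Martin and O'Bryant \cite{MO} proved that $S_2([0,1])\ge1.262$, and conjectured that the true value is $\pi/2$, which comes from the density $1/(2\sqrt x)$ considered by Schinzel and Schmidt \cite{SS}. Matolcsi and Vinuesa \cite{MV} disproved the conjecture. It is now known that $1.28\le S_2([0,1])<1.504$ \cite{CS,GGTW}; see \cite{KP} for recent numerical work. Gaitan and Madrid \cite{GM} have studied the analogous problem on the discrete cube $\{0,1\}^d$.

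One might expect the loss to compound as the dimension grows. Our main theorem shows that it can disappear. Write $\Delta_d:=\{x\in[0,\infty)^d\colon x_1+\dots+x_d\le1\}$.

\begin{theorem}\label{thm:main}
For every integer $h\ge2$ and every $J>0$,
\[
S_h(\Delta_d)=1+O_{h,J}(d^{-J}).
\]
\end{theorem}

Thus the inequality of Martin and O'Bryant does not extend to all convex bodies with any constant greater than $1$. The convergence is at best exponential, and the shape of the body matters.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that, for all $h\ge2$ and $d\ge1$,
\[
S_h(\Delta_d)\ge1+e^{-Cd}\qquad\text{and}\qquad S_h([0,1]^d)\ge e^{cd}.
\]
\end{theorem}

The constant for an interval remains undetermined, and we do not improve the known bounds for it.

We now describe some applications. The first is to the continuous Ramsey problem of \cite{BVV,MOsym}. By averaging, a subset of a convex body with relative volume $\epsilon$ contains a centrally symmetric set with relative volume at least $2^{-d}\epsilon^2$. This can be improved when $d=1$ \cite{MO}, and when $\epsilon=1$ it can be improved by a factor tending to infinity with $d$ \cite{HSTV}. In general it is asymptotically sharp.

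\begin{corollary}\label{cor:ramsey}
If $\epsilon>0$ is sufficiently small in terms of $d$, then $\Delta_d$ has a subset of relative volume $\epsilon$ all of whose measurable centrally symmetric subsets have relative volume at most $(1+O_J(d^{-J}))2^{-d}\epsilon^2$.
\end{corollary}

The main reason for studying $S_2$ is arithmetic. A subset $A$ of an abelian group is a \emph{$B^*[g]$ set} if every element has at most $g$ ordered representations $a+a'$ with $a,a'\in A$. In $\ZZ^d$, the $B^*[2]$ sets are the Sidon sets and the $B^*[4]$ sets are the $B_2[2]$ sets. Let $X_N:=N\Delta_d\cap\ZZ^d$, so that $|X_N|=\binom{N+d}d$, and put
\[
\alpha_g(d):=\liminf_{N\to\infty}\ \max\Big\{\frac{|A|^2}{|X_N|}\colon A\subseteq X_N\text{ is a $B^*[g]$ set}\Big\}.
\]
Counting sums gives $|A|^2\le g|X_{2N}|$, and hence $\alpha_g(d)\le2^dg$. Cilleruelo, Ruzsa and Vinuesa \cite{CRV} proved that $\alpha_g(1)/g\to2/S_2([0,1])$. Their method works in every dimension, and with Theorem~\ref{thm:main} it shows that the counting bound is essentially attained.

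\begin{corollary}\label{cor:sidon}
For $d\ge2$,
\[
\lim_{g\to\infty}\frac{\alpha_g(d)}{2^dg}=\frac1{S_2(\Delta_d)}=1-O_J(d^{-J}).
\]
\end{corollary}

Sidon sets behave quite differently. Their nonzero differences are distinct, and the argument of Erd\H os and Tur\'an \cite{ET}, which Lindstr\"om \cite{Li} carried over to higher dimensions, gives $|A|^2\le(1+o(1))|X_N|$. So $\alpha_2(d)\le1$ for every $d$. We show that the exponential gain begins as soon as a second representation is allowed, and that a large fixed $g$ already gives nearly all of it.

\begin{theorem}\label{thm:fixed}
\textup{(a)} There is an absolute constant $c>0$ such that $\alpha_4(d)\ge e^{cd}$ for all sufficiently large $d$.

\textup{(b)} For all positive integers $r$ and $d$,
\[
\alpha_{4r}(d)\ge\frac{2^d(23r)^{-d/r}}{3072\,rd}.
\]
\end{theorem}

Theorem~\ref{thm:main} can also be stated for \emph{Newman polynomials}, whose coefficients are $0$ or $1$. Let $H(p)$ be the largest coefficient of $p$. If $p$ has $d$ variables and degree at most $N$, then $H(p^h)\ge p(1,\dots,1)^h/|X_{hN}|$.

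\begin{corollary}\label{cor:newman}
If $N$ is sufficiently large in terms of $h$ and $d$, then there is a nonzero Newman polynomial $p$ in $d$ variables, of degree at most $N$, with
\[
H(p^h)\le\big(1+O_{h,J}(d^{-J})\big)\,p(1,\dots,1)^h/|X_{hN}|.
\]
\end{corollary}

Unfolding the simplex gives a statement on the line.

\begin{corollary}\label{cor:line}
For every $h\ge2$ and $\epsilon>0$, there are a finite union of bounded intervals $E\subset\RR$ and a bounded pdf $\varphi$ supported on $E$ such that
\[
\|\varphi^{*h}\|_\infty\le\frac{1+\epsilon}{\vol(E+\dots+E)}\qquad(h\text{ summands}).
\]
\end{corollary}

By Cauchy--Schwarz, such a function satisfies $\|\varphi^{*h}\|_2^2\ge\|\varphi^{*h}\|_1\|\varphi^{*h}\|_\infty/(1+\epsilon)$. For $h=2$ this consequence is a recent theorem of Crmari\'c, Kova\v c and Rup\v ci\'c \cite{CKR}, which settled another question from \cite{MO} and is the closest earlier result to ours. Their autoconvolutions are nearly constant on a sparse union of intervals carrying most of the mass. In Theorem~\ref{thm:main} the sumset is convex, and almost all of it must be filled.

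The proof of Theorem~\ref{thm:main} starts from Dirichlet's integral: the $h$-fold autoconvolution of $\prod_iy_i^{1/h-1}$ is constant on the positive orthant. In one variable this is the example of \cite{SS,MO}, and a discrete version in two variables is used in \cite{CKR}. Restricting the weight to a simplex destroys the identity, and the autoconvolution at $s$ becomes the central value of the density of a sum of independent random vectors. In high dimension that value has an Edgeworth expansion, which depends on $s$ only through its power sums. The power sums of each summand are in turn almost determined by those of $s$. We can therefore cancel the expansion to any order, by multiplying the weight by a polynomial in its own power sums. A cutoff takes care of the atypical points~$s$.

Section~\ref{sec:notation} introduces the weight and its probabilistic description. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}, and Section~\ref{sec:open} lists some questions.

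\section{Notation and Dirichlet weights}\label{sec:notation}

Until Theorem~\ref{thm:main} is proved, $h$ is fixed, $n:=d+1$ is large, and
\[
\eta:=n^{-1/3},\qquad L:=h\log^2n.
\]
Implied constants may depend on $h$ and on other fixed integers and polynomials, but not on $n$ or on the point $s$ below. A quantity is \emph{negligible} if it is $O(n^{-J})$ for every $J$.

Let $\Sigma(a):=\{y\in(0,\infty)^n\colon\sum_iy_i=a\}$, with Lebesgue measure in the first $n-1$ coordinates. This measure is invariant under permutations of all $n$ coordinates. Our model of the simplex is $\Sigma(n/h)$, so that sums of $h$ points lie in $\Sigma(n)$. Put
\[
D(y):=\prod_{i=1}^n\frac{y_i^{1/h-1}}{\Gamma(1/h)}\quad\text{for }y\in\Sigma(n/h),
\]
and $D(y):=0$ elsewhere. For $s\in\Sigma(n)$ and a locally bounded Borel function $F$ of $h$ vectors, define
\[
I_s[F]:=\int F(y^{(1)},\dots,y^{(h)})\prod_{j=1}^hD(y^{(j)})\,dy^{(1)}\cdots dy^{(h-1)},
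\]
where the integral is over $\Sigma(n/h)^{h-1}$ and $y^{(h)}:=s-y^{(1)}-\dots-y^{(h-1)}$. In particular,
\begin{equation}\label{eq:conv}
(wD)^{*h}(s)=I_s\Big[\prod_jw(y^{(j)})\Big]
\end{equation}
for any bounded Borel weight $w$.

Let $B=(B_1,\dots,B_h)$ have the Dirichlet distribution with all parameters $1/h$. Thus $B_j>0$, $\sum_jB_j=1$, and the density of $B$ is $\prod_j(b_j^{1/h-1}/\Gamma(1/h))$. The vector $\bar B:=(B_j-\frac1h)_{j<h}\in\RR^{h-1}$ has mean zero and determines $B$. Let $\rho$ be its density, taken to be zero unless all $b_j>0$, and let $\phi(\xi):=\EE e^{i\xi\cdot\bar B}$. Then $\rho\in L^{(h+1)/h}$, so $\phi\in L^{h+1}$ by the Hausdorff--Young inequality. Since $\bar B$ is bounded and has a density, there is $c>0$ such that
\begin{equation}\label{eq:phi}
|\phi(\xi)|\le\exp\big({-c}\min\{|\xi|^2,1\}\big).
\end{equation}
By Young's inequality, a convolution of $h+1$ functions in $L^{(h+1)/h}$ is defined everywhere, is continuous, and is bounded by the product of their norms.

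Given $s$, take independent copies $B^{(1)},\dots,B^{(n)}$ of $B$, and set
\[
Y^{(j)}:=\big(s_iB^{(i)}_j\big)_{i\le n},\qquad Y:=(Y^{(1)},\dots,Y^{(h)}),\qquad Z:=\sum_{i=1}^ns_i\bar B^{(i)}.
\]
The vectors $Y^{(j)}$ add up to $s$, and they all lie in $\Sigma(n/h)$ exactly when $Z=0$.

\begin{lemma}\label{lem:formula}
We have
\begin{equation}\label{eq:density}
I_s[F]=s_n^{1-h}\,\EE'\big[F(Y)\rho(\bar B^{(n)})\big],
\end{equation}
where $\EE'$ averages over $B^{(1)},\dots,B^{(n-1)}$, and $\bar B^{(n)}$ is determined by $Z=0$. If $F$ is a polynomial, then
\begin{equation}\label{eq:fourier}
I_s[F]=(2\pi)^{1-h}\int_{\RR^{h-1}}\EE\big[F(Y)e^{i\xi\cdot Z}\big]\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Substitute $y^{(j)}_i=s_ib^{(i)}_j$. The $i$th coordinate contributes $s_i^{1-h}\rho(\bar b^{(i)})$ to $\prod_jD(y^{(j)})$, and for $i<n$ it contributes $s_i^{h-1}$ to the Jacobian. This gives \eqref{eq:density}.

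If $F$ is a monomial, then \eqref{eq:density} is the value at $0$ of a convolution of $n$ functions in $L^1\cap L^{(h+1)/h}$. This convolution is continuous, and its Fourier transform $\EE[F(Y)e^{i\xi\cdot Z}]$ is integrable by H\"older's inequality. Fourier inversion and linearity give \eqref{eq:fourier}.
\end{proof}

Call $s\in\Sigma(n)$ \emph{admissible} if $\max_is_i\le L$. An admissible point has at least $n/(2L)$ coordinates that are at least $\frac12$. For $k\ge2$, put $\beta_k:=\EE B_1^k$ and define the normalized power sums
\[
\sigma_k(s):=\frac1{k!\,n}\sum_is_i^k-1,\qquad \tau_k(y):=\frac1{\beta_kk!\,n}\sum_iy_i^k-1 .
\]
We abbreviate $\sigma=(\sigma_2,\sigma_3,\dots)$ and $\tau=(\tau_2,\tau_3,\dots)$.

\begin{lemma}\label{lem:conc}
Fix $\kappa\ge2$. Let $\chi_s$ be the indicator of the event that
\[
|\tau_k(y^{(j)})-\sigma_k(s)|>\eta/2\quad\text{for some $j\le h$ and $2\le k\le\kappa$.}
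\]
Then $I_s[\chi_s]$ is negligible, uniformly for admissible $s$.
\end{lemma}

\begin{proof}
It suffices to treat one pair $j,k$. Permuting coordinates, we may assume that the last $h+1$ coordinates of $s$ are at least $\frac12$. Every term of
\[
\tau_k(Y^{(j)})-\sigma_k(s)=\sum_{i=1}^n\frac{s_i^k}{\beta_kk!\,n}\big((B_j^{(i)})^k-\beta_k\big)
\]
is $O(L^k/n)$. So the event forces the sum of the first $n-h-1$ terms to exceed $\eta/4$ in absolute value. By Hoeffding's inequality, this has probability at most $2\exp(-c'n^{1/3}L^{-2k})$ for some $c'>0$.

Once $B^{(1)},\dots,B^{(n-h-1)}$ are fixed, the average of $s_n^{1-h}\rho(\bar B^{(n)})$ in \eqref{eq:density} is a value of the convolution of the last $h+1$ functions $s_i^{1-h}\rho(\cdot/s_i)$. Each of these has $L^{(h+1)/h}$ norm $O(1)$, so that value is $O(1)$.
\end{proof}

\begin{lemma}\label{lem:typical}
Fix $\kappa\ge2$. All but a negligible proportion of the points of $\Sigma(n)$ satisfy
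\begin{equation}\label{eq:typical}
\max_is_i\le\log^2n\qquad\text{and}\qquad|\sigma_k(s)|\le\eta/2\quad(2\le k\le\kappa).
\end{equation}
\end{lemma}

\begin{proof}
A uniform point has coordinates $nE_i/(E_1+\dots+E_n)$, where the $E_i$ are independent exponential variables with mean $1$. The probability that some $E_i$ exceeds $\frac12\log^2n$ is negligible. For fixed $k$ and $l$, the $2l$th moment of $\frac1n\sum_iE_i^k-k!$ is $O(n^{-l})$. Outside an event of negligible probability, this quantity is therefore at most $n^{-2/5}=o(\eta)$ in absolute value for all $1\le k\le\kappa$. These bounds imply \eqref{eq:typical}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:lower}}\label{sec:proof}

Fix an integer $m\ge1$. We shall prove that $S_h(\Delta_d)\le1+O(\eta^m)$. Lemma~\ref{lem:expansion} expands $I_s[F]$ when $F$ is a polynomial in the power sums, and Lemma~\ref{lem:weight} finds a weight for which the expansion is constant.

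Let $\mathcal Q$ be the ring of real polynomials in the variables $t$ and $x=(x_2,x_3,\dots)$, and let $\mm$ be the ideal of polynomials without constant term. Modulo $\mm^m$, any real power of $1+x_2$ is defined by its Taylor series. Let $\mathcal P$ be the ring of real polynomials in $t$ and $h$ copies $x^{(1)},\dots,x^{(h)}$ of $x$. Whenever a polynomial is evaluated in an estimate, we take
\[
t=n^{-1/2}.
\]
Finally, define the positive definite form $q(\theta):=\EE(\theta\cdot\bar B)^2$ and the number
\[
\gamma_n:=\Big(\frac t{2\pi}\Big)^{h-1}\int_{\RR^{h-1}}e^{-q(\theta)}\,d\theta .
\]

\begin{lemma}\label{lem:expansion}
There is an $\RR[t]$-linear map $P\mapsto P^\sharp$ from $\mathcal P$ to $\mathcal Q$, independent of $n$, with the following two properties. For each fixed $P$ and all admissible $s$ with $|\sigma_2(s)|\le2\eta$,
\begin{equation}\label{eq:expansion}
I_s\big[P\big(t,\tau(y^{(1)}),\dots,\tau(y^{(h)})\big)\big]=\gamma_n\big(P^\sharp(t,\sigma(s))+O(\eta^m)\big).
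\end{equation}
Moreover,
\begin{equation}\label{eq:leading}
P^\sharp\equiv(1+x_2)^{-(h-1)/2}P(0,x,\dots,x)\pmod{(t,\mm^m)}.
\end{equation}
\end{lemma}

\begin{proof}
The monomials in the quantities $1+x^{(j)}_k$ form a basis of $\mathcal P$ over $\RR[t]$. So it is enough to treat $P=\prod_{r=1}^R(1+x_{k_r}^{(j_r)})$, where $R\ge0$. Put $G_r(B):=B_{j_r}^{k_r}/(\beta_{k_r}k_r!)$. By \eqref{eq:fourier}, we must integrate
\[
\Phi(\xi):=\EE\big[U_1\cdots U_R\,e^{i\xi\cdot Z}\big],\qquad\text{where }U_r:=\frac1n\sum_is_i^{k_r}G_r(B^{(i)}).
\]

Suppose first that $|\xi|>t\log^2n$. Multiplying out $U_1\cdots U_R$ gives terms that each involve at most $R$ of the $B^{(i)}$, and whose sup norms add up to $\log^{O(1)}n$. In the expectation of such a term, every other index $i$ contributes a factor $\phi(s_i\xi)$. At least $n/(4L)+h+1$ of these indices have $s_i\ge\frac12$. Reserve $h+1$ of them. The product of their factors has $L^1$ norm $O(1)$, by H\"older's inequality. By \eqref{eq:phi}, the product of the remaining factors is at most $\exp(-c'\log^2n)$ in absolute value, with $c'>0$. This range therefore contributes a negligible amount.

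Now let $\xi=t\theta$ with $|\theta|\le\log^2n$, so that $s_i\xi\to0$ uniformly in $i$. The function
\[
\Psi(\xi,v):=\log\EE\exp\Big(i\xi\cdot\bar B+\sum_{r=1}^Rv_rG_r(B)\Big)
\]
is analytic near the origin. For small $u_1,\dots,u_R$, independence gives
\[
\EE\exp\Big(i\xi\cdot Z+\sum_ru_rU_r\Big)=\exp\sum_i\Psi\big(s_i\xi,(u_rs_i^{k_r}/n)_{r\le R}\big).
\]
Differentiating once in each $u_r$ at $u=0$, we obtain
\begin{equation}\label{eq:partitions}
\Phi(\xi)=\exp\Big(\sum_i\log\phi(s_i\xi)\Big)\sum_\Pi\prod_{Q\in\Pi}\Big(n^{-|Q|}\sum_is_i^{k(Q)}\psi_Q(s_i\xi)\Big).
\end{equation}
Here $\Pi$ runs over the set partitions of $\{1,\dots,R\}$, and
\[
k(Q):=\sum_{r\in Q}k_r,\qquad\psi_Q(\xi):=\Big(\prod_{r\in Q}\partial_{v_r}\Big)\Psi(\xi,0).
\]

Let $\lambda_l$ and $\psi_{Q,l}$ be the homogeneous parts of degree $l$ in the Taylor series of $\log\phi$ and $\psi_Q$. We have $\lambda_0=\lambda_1=0$ and $\lambda_2=-q/2$. Since $\sum_is_i^l=n\,l!(1+\sigma_l)$ for $l\ge2$, Taylor's theorem gives
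\begin{align*}
\sum_i\log\phi(s_i\xi)&=-q(\theta)-\sigma_2q(\theta)+\sum_{l=3}^{m+2}t^{l-2}\,l!(1+\sigma_l)\lambda_l(\theta),\\
n^{-|Q|}\sum_is_i^{k(Q)}\psi_Q(s_i\xi)&=t^{2|Q|-2}\sum_{l=0}^mt^l\,(k(Q)+l)!\,(1+\sigma_{k(Q)+l})\psi_{Q,l}(\theta),
\end{align*}
each up to an error $O(t^{m+1}\log^{O(1)}n)$. Admissibility gives $\sigma_l=O(L^l)$, and $|\sigma_2|\le2\eta$ by hypothesis. So the terms after $-q(\theta)$ in the first line add up to $O(\eta\log^{O(1)}n)$. Replace their exponential by its Taylor polynomial of degree $m$. Then \eqref{eq:partitions} becomes
\[
\Phi(t\theta)=e^{-q(\theta)}\big(T(t,\sigma(s),\theta)+O(\eta^m)\big),
\]
where $T$ is a polynomial independent of $n$ and $s$. The integral of $e^{-q}|T|$ over $|\theta|>\log^2n$ is negligible. Since the left side of \eqref{eq:expansion} is real, that formula holds with
\[
P^\sharp(t,x):=\operatorname{Re}\int e^{-q(\theta)}T(t,x,\theta)\,d\theta\bigg/\int e^{-q(\theta)}\,d\theta .
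\]

When the variable $t$ is set to $0$, only the partition into singletons survives. As $\psi_{\{r\}}(0)=1/k_r!$, we get
\[
T(0,x,\theta)=\prod_{r=1}^R(1+x_{k_r})\cdot\sum_{l=0}^m\frac{(-x_2q(\theta))^l}{l!}.
\]
Now \eqref{eq:leading} follows from $\int e^{-(1+x_2)q}=(1+x_2)^{-(h-1)/2}\int e^{-q}$.
\end{proof}

For $W\in\mathcal Q$, write $W^{\otimes h}:=\prod_jW(t,x^{(j)})\in\mathcal P$.

\begin{lemma}\label{lem:weight}
There is $W\in\mathcal Q$ with constant term $1$ such that $(W^{\otimes h})^\sharp\equiv1\pmod{\mm^m}$.
\end{lemma}

\begin{proof}
Choose $W_0\in\RR[x_2]$ with $W_0\equiv(1+x_2)^{(h-1)/(2h)}\pmod{\mm^m}$. We show by induction on $r\ge1$ that some $W\equiv W_0\pmod t$ satisfies
\[
(W^{\otimes h})^\sharp\equiv1\pmod{(t^r,\mm^m)}.
\]
The case $r=m$ is the lemma. For $r=1$, take $W=W_0$ and use \eqref{eq:leading}.

Suppose that $(W^{\otimes h})^\sharp\equiv1+t^rE\pmod{\mm^m}$ with $E\in\mathcal Q$, and put $V:=W(1-t^rE/h)$. Then
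\[
V^{\otimes h}\equiv W^{\otimes h}-t^rP\pmod{t^{r+1}},\qquad\text{where }P:=W^{\otimes h}\cdot\frac1h\sum_jE(t,x^{(j)}).
\]
By \eqref{eq:leading}, we have $P^\sharp\equiv E\pmod{(t,\mm^m)}$. Linearity over $\RR[t]$ now gives $(V^{\otimes h})^\sharp\equiv1\pmod{(t^{r+1},\mm^m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W$ from Lemma~\ref{lem:weight}. Choose $\kappa\ge2$ so that neither $W$ nor $(W^{\otimes h})^\sharp$ involves $x_k$ for $k>\kappa$. Define
\[
w(y):=\begin{cases}W(t,\tau(y)),&\text{if $\max_iy_i\le\log^2n$ and $|\tau_k(y)|\le\eta$ for $2\le k\le\kappa$,}\\0,&\text{otherwise,}\end{cases}
\]
and let $f:=wD$. For large $n$, we have $W(t,x)>0$ whenever $|x_k|\le3\eta$ for $2\le k\le\kappa$. In particular $f\ge0$. Put
\[
F:=\prod_jw(y^{(j)}),\qquad F_0:=\prod_jW(t,\tau(y^{(j)})),
\]
so that $f^{*h}(s)=I_s[F]$ by \eqref{eq:conv}.

If $s$ is not admissible, then $f^{*h}(s)=0$. If $s$ is admissible, then $|F|$ and $|F_0|$ are at most $\log^{O(1)}n$ on the domain of integration. By Lemma~\ref{lem:conc}, the region $\chi_s=1$ then contributes negligibly to both $I_s[F]$ and $I_s[F_0]$. There are two cases.

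Suppose that $|\sigma_k(s)|>2\eta$ for some $k\le\kappa$. Then $F=0$ wherever $\chi_s=0$, so $f^{*h}(s)$ is negligible.

Suppose instead that $|\sigma_k(s)|\le2\eta$ for all $k\le\kappa$. Wherever $\chi_s=0$, every factor of $F_0$ is positive, and so $F\le F_0$. Lemmas~\ref{lem:expansion} and~\ref{lem:weight} give $I_s[F_0]=\gamma_n(1+O(\eta^m))$.

Since $\gamma_n$ is a constant multiple of a fixed power of $n$, we have shown that
\[
\|f^{*h}\|_\infty\le\gamma_n(1+O(\eta^m)).
\]

Finally, if $s$ satisfies \eqref{eq:typical}, then $F=F_0$ wherever $\chi_s=0$, and so $f^{*h}(s)=\gamma_n(1+O(\eta^m))$. By Lemma~\ref{lem:typical},
\[
\|f\|_1^h=\|f^{*h}\|_1\ge\gamma_n\vol(\Sigma(n))\,(1-O(\eta^m)).
\]
Normalizing $f$ gives $S_h(\Delta_d)\le1+O(n^{-m/3})$, and $m$ was arbitrary.
\end{proof}

The lower bounds come from the fact that the Laplace transform of an autoconvolution has no simple zeros.

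\begin{lemma}\label{lem:zero}
Let $u_d(x):=dx^{d-1}$ on $[0,1]$. There is an absolute constant $C$ such that $\|f^{*h}-u_d\|_1\ge e^{-Cd}$ for all $d\ge1$, all $h\ge2$, and every pdf $f$ on $[0,1/h]$.
\end{lemma}

\begin{proof}
Let $U(z):=\int_0^1e^{-zx}u_d(x)\,dx$. We first find a zero of $U$ of size $O(d)$. The ratio of $x^{d-1}e^{-2dx}$ to its value at $\frac12$ is at most $e$ on $[0,1]$, and at least $e^{-3/2}$ on $[\frac12,\frac12+\frac1{2\sqrt d}]$. So the pdf $e^{-2dx}u_d(x)/U(2d)$ is $O(\sqrt d)$, and its variance $(\log U)''(2d)$ is $\gg1/d$.

Suppose that $U$ has no zero in $|z-2d|\le R$. There $\log(U(z)/U(2d))$ is analytic with real part at most $R$, and the Borel--Carath\'eodory inequality gives $(\log U)''(2d)\le4/R$. Hence $U$ has a zero $z_0\ne0$ with $|z_0|=O(d)$.

Integration by parts gives $zU'(z)+d\,U(z)=de^{-z}$, and so $|U'(z_0)|\ge e^{-O(d)}$. Also $|U''(z)|\le e^{O(d)}$ for $|z-z_0|\le1$. On a circle $|z-z_0|=r$ with $r=e^{-O(d)}$, we therefore have
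\[
|U(z)-U'(z_0)(z-z_0)|\le\tfrac12|U'(z_0)|\,r.
\]
Let $V(z):=\int e^{-zx}f(x)\,dx$. On this circle, $|V^h-U|\le e^{O(d)}\|f^{*h}-u_d\|_1$. If the norm were less than $e^{-Cd}$ with $C$ large, then by Rouch\'e's theorem $V^h$ would have exactly one zero inside the circle, counted with multiplicity. This is impossible for $h\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f$ be a pdf on $\frac1h\Delta_d$, and let $u$ be the uniform pdf on $\Delta_d$. If $f^{*h}\le Su$, then $\|f^{*h}-u\|_1\le2(S-1)$. The map $x\mapsto\sum_ix_i$ carries $u$ to $u_d$, commutes with convolution, and does not increase $L^1$ distances. So Lemma~\ref{lem:zero} gives the first bound.

Now let $f$ be a pdf on $[0,1/h]^d$ with $F:=f^{*h}$ bounded, and let $F_1,\dots,F_d$ be the marginals of $F$. Subadditivity of entropy and Pinsker's inequality give
\[
\log\|F\|_\infty\ge\int F\log F\ge\sum_i\int_0^1F_i\log F_i\ge\frac12\sum_i\|F_i-u_1\|_1^2 .
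\]
Each $F_i$ is an $h$-fold autoconvolution, so Lemma~\ref{lem:zero} with $d=1$ bounds every term from below by an absolute constant.
\end{proof}

\section{Deriving the corollaries}\label{sec:cor}

Shrinking a pdf slightly towards an interior point changes $\|f^{*h}\|_\infty$ by a factor close to $1$, and mollifying does not increase it. So in the definition of $S_h(\Delta_d)$ we may restrict to continuous $f$ with compact support in the interior of $\Delta_d$. In this section $d$ is fixed, $f$ is such a pdf, and $0<\theta\le1/\|f\|_\infty$.

We use two standard devices, random rounding and a product construction. Both appear in dimension one in \cite{CRV}.

\begin{lemma}\label{lem:round}
Let $\Lambda\subset\RR^d$ be a lattice of covolume $\delta^d$ with a basis of vectors of length $O(\delta)$. As $\delta\to0$, there is a set $E\subseteq\Lambda\cap\{f>0\}$ with $|E|=(\theta+o(1))\delta^{-d}$ such that every point has at most
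\[
\big(\theta^h\|f^{*h}\|_\infty+o(1)\big)\delta^{-(h-1)d}
\]
ordered representations as a sum of $h$ elements of $E$.
\end{lemma}

\begin{proof}
Put $V:=\delta^{-d}$, and include each $x\in\Lambda$ independently with probability $\theta f(x)$. The estimate for $|E|$ holds with probability tending to $1$, by Chebyshev's inequality.

Fix $z\in\Lambda$. Only $O(V^{h-2})$ of its possible representations have a repeated summand. By Riemann sums, the expected number of representations is $(\theta^hf^{*h}(z)+o(1))V^{h-1}$, uniformly in $z$. Each of the $O(V)$ random choices affects this number by $O(V^{h-2})$. By the bounded differences inequality, a deviation of $V^{h-4/3}$ has probability $O(\exp(-cV^{1/3}))$ for some $c>0$. Only $O(V)$ points $z$ need to be considered.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\pi$ be a homomorphism from $\ZZ^d$ to an abelian group. Suppose that $\pi$ maps $P\subset\ZZ^d$ injectively onto a $B^*[g_1]$ set, and that $E\subset\ker\pi$ is a $B^*[g_2]$ set. Then $E+P$ is a $B^*[g_1g_2]$ set with $|E||P|$ elements.
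\end{lemma}

\begin{proof}
The value $\pi(e+x)$ determines $x\in P$, which gives the cardinality. If $z=(e+x)+(e'+x')$, then $\pi(z)$ leaves at most $g_1$ choices for $(x,x')$. Each leaves at most $g_2$ choices for $(e,e')$.
\end{proof}

We also record that if $E\subset\delta\ZZ^d$ is a $B^*[g]$ set, then the indicator function $\chi$ of $E+[0,\delta)^d$ satisfies
\begin{equation}\label{eq:step}
\chi*\chi\le g\delta^d .
\end{equation}
Indeed, the translates by $\delta\ZZ^d$ of the autoconvolution of the indicator of $[0,\delta)^d$ add up to $\delta^d$.

\begin{proof}[Proof of Corollaries~\ref{cor:ramsey} and~\ref{cor:newman}]
Put $S:=S_h(\Delta_d)+2^{-d}$, and choose $f$ with $\|f^{*h}\|_\infty<S/\vol(h\Delta_d)$. Apply Lemma~\ref{lem:round} to $\Lambda=N^{-1}\ZZ^d$. For large $N$, the Newman polynomial with exponent set $NE$ satisfies $H(p^h)\le S\,p(1,\dots,1)^h/|X_{hN}|$. By Theorem~\ref{thm:main}, this proves Corollary~\ref{cor:newman}.

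For Corollary~\ref{cor:ramsey}, take $h=2$ and $\theta$ slightly larger than $\epsilon\vol(\Delta_d)$. For large $N$, the set $E+[0,1/N)^d$ lies in $\Delta_d$ and has relative volume at least $\epsilon$. A subset symmetric about $z/2$ has volume at most $\chi*\chi(z)$. By \eqref{eq:step}, this is at most $\theta^2\|f*f\|_\infty+o(1)<S2^{-d}\epsilon^2\vol(\Delta_d)$. Now discard any excess volume.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sidon}]
If $A\subseteq X_N$ is a $B^*[g]$ set, then $A+[0,1)^d\subseteq(N+d)\Delta_d$. So \eqref{eq:step} gives $S_2(\Delta_d)|A|^2\le2^dg(N+d)^d/d!$, and hence $\alpha_g(d)\le2^dg/S_2(\Delta_d)$.

For the lower bound we use the following theorem from \cite[Section 3]{CRV}. For every positive integer $k$ and every sufficiently large prime $p$, the group $\FF_p^2$ contains a $B^*[G]$ set with $kp-k+1$ elements, where $G:=\lfloor k^2+2k^{3/2}\rfloor$.

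Fix $k$, $\epsilon>0$ and $H>\|f*f\|_\infty$. Given a large $g$, define $\delta$ by $GH\theta^2\delta^{-d}=g$. Given a much larger $N$, let $p$ be the least prime exceeding $(\delta N)^{d/2}$, so that $p^2\sim(\delta N)^d$.

A random homomorphism $\pi\colon\ZZ^d\to\FF_p^2$ is surjective with probability $1-o(1)$. The expected number of nonzero $x\in\ker\pi$ with $\|x\|_\infty\le p^{2/d}/6$ is at most $2^{-d}$. So we may choose $\pi$ surjective with no such $x$. By Minkowski's second theorem, $\ker\pi$ has a basis of vectors of length $O_d(p^{2/d})=O_d(\delta N)$. We can therefore lift the $B^*[G]$ set to a set $P\subset\ZZ^d$ of vectors of length $O_d(\delta N)$.

Apply Lemma~\ref{lem:round} to $N^{-1}\ker\pi$ and dilate by $N$. If $g$ is large enough, we obtain a $B^*[g/G]$ set $E\subset\ker\pi$ with $|E|\ge(1-\epsilon)\theta\delta^{-d}$. Moreover $E+P\subseteq X_N$, because the support of $f$ is at a positive distance from the boundary. Lemma~\ref{lem:product} now gives
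\[
\alpha_g(d)\ge(1-\epsilon)^2\theta^2\delta^{-d}k^2\,d!=(1-\epsilon)^2\,\frac{k^2}G\cdot\frac{g\,d!}H .
\]
Here $k^2/G$ can be taken arbitrarily close to $1$, and $H$ arbitrarily close to $S_2(\Delta_d)\,d!/2^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Choose $d$ and $f$ with $\vol(h\Delta_d)\|f^{*h}\|_\infty<1+\epsilon$. The additive map
\[
\iota(u,v):=u+\sum_{i=1}^{d-1}v_i(hN+1)^i\qquad(u\in\RR,\ v\in\ZZ^{d-1})
\]
is injective on $[0,h]\times\{0,\dots,hN\}^{d-1}$. Let $E$ be the image of $\{(u,v)\colon(u,v/N)\in\Delta_d\}$, and define $\varphi$ on $E$ by $\varphi(\iota(u,v)):=N^{1-d}f(u,v/N)$. As $N\to\infty$, Riemann sums give $\|\varphi\|_1\to1$ and
\begin{align*}
\|\varphi^{*h}\|_\infty&\le N^{1-d}\big(\|f^{*h}\|_\infty+o(1)\big),\\
\vol(E+\dots+E)&\le N^{d-1}\big(\vol(h\Delta_d)+o(1)\big).
\end{align*}
Take $N$ large and normalize $\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

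Three representations $z=x_j+x_j'$ of the same point form a triangle $x_1x_2x_3$ together with its reflection in $z/2$. Part (a) rests on the observation that a typical triangle in a simplex cannot be reflected onto three typical points. Given $\Omega\subseteq X_N$, call an ordered triple of distinct points $x_1,x_2,x_3\in\Omega$ \emph{reflectable} if $z-x_1,z-x_2,z-x_3\in\Omega$ for some $z$.

\begin{lemma}\label{lem:reflect}
There is an absolute constant $0<c_1\le1$ with the following property. If $d$ is sufficiently large, and $N$ is sufficiently large in terms of $d$, then some $\Omega\subseteq X_N$ with $|\Omega|\ge\frac12|X_N|$ has at most $e^{-c_1d}|X_N|^3$ reflectable triples.
\end{lemma}

\begin{proof}
Let $n:=d+1$. For $x\in X_N$, put $\bar x:=\frac nN(x_1,\dots,x_d,N-\sum_ix_i)$, which lies in the closure of $\Sigma(n)$. Set $a:=\log\frac32$, and define
\[
\ell(y):=\frac1n\sum_i(a-y_i)_+,\qquad\mu(y,y',y''):=\frac1n\sum_i\max\{y_i,y_i',y_i''\}.
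\]
Let $\Omega$ be the set of $x\in X_N$ with $\ell(\bar x)\le a-\frac13+\frac1{200}$.

Suppose that $(x_1,x_2,x_3)$ is reflectable, and put $y^{(j)}:=\overline{x_j}$ and $v^{(j)}:=\overline{z-x_j}$. The vector $s:=y^{(j)}+v^{(j)}$ does not depend on $j$, and its coordinates have average $2$. For each $i$,
\[
s_i-\max_jy^{(j)}_i=\min_jv_i^{(j)}\ge a-\sum_{j=1}^3\big(a-v_i^{(j)}\big)_+ .
\]
Averaging over $i$ gives
\begin{equation}\label{eq:mu}
\mu\big(y^{(1)},y^{(2)},y^{(3)}\big)\le1+2a+\tfrac3{200}<1.826 .
\end{equation}

The functions $\ell$ and $\mu$ are convex. As $N\to\infty$, the proportion of points in $\Omega$ and the proportion of triples with $\mu\le1.826$ therefore converge to the corresponding probabilities for independent uniform points of $\Sigma(n)$. Such a point is a vector of independent exponential variables of mean $1$, divided by their average.

For an exponential variable $E$, we have $\EE(a-E)_+=a-1+e^{-a}=a-\frac13$. By the law of large numbers, the first probability tends to $1$ as $d\to\infty$.

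The maximum of three independent exponential variables has mean $\frac{11}6>1.833$. By Chernoff's bound, outside an event of probability exponentially small in $n$, the $n$ coordinatewise maxima have average at least $1.83$ and the three normalizing averages are at most $1.001$. In that case $\mu\ge1.83/1.001>1.826$. So the second probability is exponentially small, and \eqref{eq:mu} completes the proof.
\end{proof}

\begin{lemma}\label{lem:collinear}
If $d\ge3$ and $N$ is sufficiently large in terms of $d$, then $X_N$ contains $O(2^{-d}|X_N|^2)$ collinear triples of distinct points, with an absolute implied constant.
\end{lemma}

\begin{proof}
The difference of the two outer points is $k$ times a primitive vector, with $2\le k\le N$, and there are then $k-1$ choices for the middle point. A residue class modulo $k$ contains at most $|X_{\lfloor N/k\rfloor}|$ points of $X_N$. So the number of ordered triples is at most
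\[
6|X_N|\sum_{k=2}^Nk\,|X_{\lfloor N/k\rfloor}|.
\]
The ratio $|X_{\lfloor N/k\rfloor}|/|X_N|$ is at most $((d+1)/k)^d$ and tends to $k^{-d}$. By dominated convergence, the bound is asymptotic to $6|X_N|^2\sum_{k\ge2}k^{1-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}\textup{(a)}]
Let $d\ge5$ and $N$ be large, and take $\Omega$ from Lemma~\ref{lem:reflect}. Choose a prime $p$ for which $V:=|X_N|/p^2$ satisfies
\[
\tfrac14e^{c_1d/4}\le V\le e^{c_1d/4}.
\]
Since $p\asymp_dN^{d/2}$, we may assume that $p>2N^2$. Then distinct points of $X_N$ remain distinct modulo $p$, and noncollinear triples remain noncollinear. The parabola $P:=\{(u,u^2)\colon u\in\FF_p\}$ is a Sidon set in $\FF_p^2$. Let $\pi\colon\ZZ^d\to\FF_p^2$ be a uniformly random affine map, and put
\[
A_0:=\{x\in\Omega\colon\pi(x)\in P\}.
\]
The expected size of $A_0$ is at least $|X_N|/(2p)$.

Call a reflectable triple \emph{bad} if $\pi$ sends its three points to the same point of $P$. This has probability $p^{-5}$ for a noncollinear triple, and at most $p^{-3}$ for a collinear one. By Lemmas~\ref{lem:reflect} and~\ref{lem:collinear}, the expected number of bad triples is at most
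\[
\frac{|X_N|}p\big(e^{-c_1d}V^2+O(2^{-d}V)\big)\le\frac{|X_N|}{4p}
\]
for large $d$. Delete one point of each bad triple from $A_0$. For some $\pi$, the remaining set $A$ has $|A|\ge|X_N|/(4p)$, and so
\[
\frac{|A|^2}{|X_N|}\ge\frac V{16}\ge\frac{e^{c_1d/4}}{64}.
\]

It remains to check that $A$ is a $B^*[4]$ set. If $z=x+x'$ with $x,x'\in A$, then $z$ determines $\pi(x)+\pi(x')$. As $P$ is a Sidon set, this leaves at most two values for $\pi(x)$. Three representations with the same value of $\pi(x)$ would give a bad triple in $A$. So $z$ has at most four ordered representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}\textup{(b)}]
We use a discrete form of the Dirichlet weight. Let $b(j):=4^{-j}\binom{2j}j$ be the coefficient of $u^j$ in $(1-u)^{-1/2}$, so that $b*b=1$ on the nonnegative integers. Put $M:=rd$ and
\[
w(x):=b(x_1)\cdots b(x_d)\,b(M-x_1-\dots-x_d)\qquad(x\in X_M).
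\]
Then $w\le1$ and $w*w\le1$. The total mass of $w$ is $W_M$, where $W_j$ is the coefficient of $u^j$ in $(1-u)^{-(d+1)/2}$. This sequence is log-concave, and $\sum_jW_jW_{2M-j}=|X_{2M}|$. Hence
\[
W_M^2\ge\frac{|X_{2M}|}{2M+1}\ge\frac{(2M)^d}{3rd\cdot d!}.
\]

Let $\theta:=(4|X_{2M}|)^{-1/(2r)}$, and include each $x\in X_M$ in a set $E$ independently with probability $\theta w(x)$. For a given $z$, the pairs $\{x,z-x\}$ of distinct points are disjoint, and the probability that $E$ contains $r$ of them is at most $\theta^{2r}$. So $E$ is a $B^*[2r]$ set with probability at least $\frac34$. If $\theta W_M\ge8$, then $|E|\ge\theta W_M/2$ with probability at least $\frac12$, by Chebyshev's inequality. If $\theta W_M<8$, take $E$ to be a single point. In both cases we obtain a $B^*[2r]$ set $E\subseteq X_M$ with $|E|\ge\theta W_M/8$.

For large $N$, put $Q:=\lfloor N/(M+d)\rfloor-1$ and $\pi(x):=\sum_ix_i(-Q)^{i-1}\bmod Q^d$. This map is a bijection from $\{0,\dots,Q-1\}^d$ to $\ZZ/Q^d\ZZ$. The integers in $[0,Q^d/2)$ contain a Sidon set of size $(1+o(1))(Q^d/2)^{1/2}$ by Singer's construction \cite{Si}, and it remains a Sidon set modulo $Q^d$. Let $P\subseteq\{0,\dots,Q-1\}^d$ be its preimage, so that $|P|^2\ge Q^d/4$.

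The linear map $T$ defined by $Te_i:=Qe_i+e_{i+1}$ for $i<d$ and $Te_d:=Qe_d$ is injective, and $T\ZZ^d\subseteq\ker\pi$. By Lemma~\ref{lem:product}, $TE+P$ is a $B^*[4r]$ set. Its points have nonnegative coordinates with sum at most $(Q+1)M+dQ\le N$. Letting $N\to\infty$ gives
\[
\alpha_{4r}(d)\ge\frac{\theta^2}{768\,rd}\Big(\frac{2r}{r+1}\Big)^d .
\]
Finally, $|X_{2M}|\le(3er)^d$, so $\theta^2\ge\frac14(3er)^{-d/r}$. Since $(r/(r+1))^d\ge e^{-d/r}$ and $3e^2<23$, the stated bound follows.
\end{proof}

\section{Open problems}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:lower} leave a gap in the rate of convergence. We expect the lower bound to be of the right form.

\begin{conjecture}
For every $h\ge2$, there is $c>0$ such that $S_h(\Delta_d)\le1+e^{-cd}$ for all large $d$.
\end{conjecture}

Our constructions rely on the asymmetry of the simplex. Is $S_2(K)$ bounded away from $1$, or even exponentially large in the dimension, for all centrally symmetric convex bodies $K$? A positive answer would be the natural extension of the theorem of Martin and O'Bryant. We also do not know whether Theorem~\ref{thm:fixed}(a) has an analogue in the cube, where every triangle can be reflected.

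Finally, Theorem~\ref{thm:main} holds for every $h$, but Corollary~\ref{cor:sidon} concerns only sums of two elements. Its extension to $h\ge3$ would follow from subsets of large finite groups whose $h$-fold representation function is bounded and never much larger than its mean. We do not know how to construct such sets.

\end{document}
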